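\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ee}{\varepsilon}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\prob}{\mathbb{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The density Hales--Jewett theorem via a random line]{The density Hales--Jewett theorem via a uniformly random line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the density Hales--Jewett theorem. It constructs no tiling by subspaces, and it does not
count lines over a smaller alphabet. The main point is that, for a uniformly random line, every letter can in turn play the part
that the usual argument reserves for the last one.
\end{abstract}

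\maketitle


\section{Introduction}

Let $k$ and $n$ be positive integers and write $[k]=\{1,\dots,k\}$. We call the members of $[k]^n$ \textit{words}, and we measure
a set $A\subseteq[k]^n$ by its \textit{density} $\dens(A)=|A|/k^n$. Let $v$ be a symbol outside $[k]$. For
$\ell\in([k]\cup\{v\})^n$ and $i\in[k]$, the word $\ell(i)$ results from $\ell$ by writing $i$ in place of each $v$. When $v$ does
occur in $\ell$, we call $\ell$ a \textit{variable word} and $\{\ell(1),\dots,\ell(k)\}$ a \textit{combinatorial line}, or simply
a \textit{line}. A set that contains no line is \textit{line-free}.

Our subject is the density version of the Hales--Jewett theorem \cite{HJ}, first proved by H. Furstenberg and Y. Katznelson \cite{FK2}.

\begin{thm} \label{t1}
Let $k\geq 2$ be an integer and let $0<\delta\leq 1$. If $n$ is sufficiently large in terms of $k$ and $\delta$, then every subset
of $[k]^n$ of density at least $\delta$ contains a combinatorial line.
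\end{thm}

Theorem \ref{t1} implies Szemer\'edi's theorem \cite{Sz} and its extension to higher dimensions \cite{FK1}. After the original
ergodic argument, new proofs were given by T. Austin \cite{Au} and by Polymath \cite{Pol}. Polymath's combinatorial proof was
simplified by P. Dodos, V. Kanellopoulos and K. Tyros \cite{DKT}, and again, very recently, by J. Hubi\v{c}ka, M. Kone\v{c}n\'y and
S. Todor\v{c}evi\'c \cite{HKT}. The last of these is the simplest earlier proof that we know of.

The three proofs \cite{Pol,DKT,HKT} go by induction on $k$, and each has two substantial parts, both of which invoke the theorem
for $k-1$ letters. The \textit{counting} part produces many lines whose first $k-1$ points lie in a given dense line-free set. It
uses the equal-slices measure in \cite{Pol}, the Graham--Rothschild theorem \cite{GR} in \cite{DKT}, and a double count over block
substitutions in \cite[Lemma 4.3 and \S 5]{HKT}. The last points of these lines form an intersection of so-called insensitive sets,
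which the line-free set has to avoid. The \textit{tiling} part shows that such intersections can be almost partitioned into
subspaces, by an algorithm that runs through many blocks of coordinates and goes back to M. Ajtai and E. Szemer\'edi \cite{AS}.

We dispense with the count over $k-1$ letters. Let $\rho$ be the limit, as $n\to\infty$, of the largest density of a line-free subset
of $[k]^n$. Take a random line-free set $A$ that contains each word with probability at least about $\rho$, and choose $\ell$
uniformly from $([k]\cup\{v\})^n$. If we reveal where a letter $j$ occurs in $\ell$, what remains is a uniformly random word on $k$
symbols. In terms of this word, the event ``$\ell(j)\in A$'' is line-free and all the other events ``$\ell(i)\in A$'' are
insensitive. This is so for \textit{every} $j$. We can therefore put the points of the line into $A$ one at a time, paying a factor
$\rho$ for each, and the whole line lies in $A$ with probability at least about $\rho^k$. Hence $\rho=0$.

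To justify the factor $\rho$ we need one inequality (Proposition \ref{p5}). It could be read off from the known tiling lemmas, as
is done for a similar inequality in \cite[Lemma 4.2]{HKT}. We prove it directly, by taking a worst case and removing a single
product set from it. This removal is one step of the algorithm in \cite[\S 8]{Pol} and \cite[Lemma 12]{DKT}, and the rest of the
algorithm is not needed.

Two further debts should be recorded. Working with the limit $\rho$ instead of iterating a density increment is the approach of
\cite{HKT}, where Lemma \ref{l3} below also appears. The idea of comparing the events along a line with independent ones, one letter
at a time, is due to Dodos and Tyros \cite[Theorem 1.6]{DT}. They assume a stationarity property, which they obtain from the
Graham--Rothschild theorem. What we add is that averaging over a uniformly random $\ell$ makes stationarity unnecessary, together with
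the extremal proof of Proposition \ref{p5}.

The proof quotes nothing beyond elementary probability, and it uses the theorem for $k-1$ letters only once, in Lemma \ref{l4}. Our
only aim is simplicity, so we pass to limits freely and do not extract bounds. On the quantitative side, a recent preprint of
S. Shelah \cite{Sh2} announces primitive recursive bounds by a different method.


\section{Background material}

We identify $[k]^{m+n}$ with $[k]^m\times[k]^n$. The \textit{sections} of a subset $S$ of this product are the sets
$S_x=\{y:(x,y)\in S\}$ and $S^y=\{x:(x,y)\in S\}$.

Let $z$ be a sequence of length $n$ over $[k]\cup\{v_1,\dots,v_m\}$ in which each of the new symbols $v_1,\dots,v_m$ occurs. For
$u\in[k]^m$ let $z(u)$ be the result of writing $u_i$ in place of $v_i$ for all $i$. The set $\{z(u):u\in[k]^m\}$ is an
\textit{$m$-dimensional subspace} of $[k]^n$, and the \textit{trace} on it of a set $S\subseteq[k]^n$ is $\{u\in[k]^m:z(u)\in S\}$.
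For example, a product of $m$ lines is an $m$-dimensional subspace, and sections are traces.

The next notion originates in \cite{Sh1}. For distinct $a,b\in[k]$, a set $D\subseteq[k]^n$ is \textit{$(a,b)$-insensitive} if
changing an entry of a word from $a$ to $b$, or from $b$ to $a$, never affects membership in $D$. For a fixed pair $(a,b)$ these
sets form a Boolean algebra. A set is \textit{insensitive} if it is $(a,b)$-insensitive for some pair. An \textit{$r$-cell} is an
intersection of $r$ insensitive sets, whose pairs may differ; the only $0$-cell is $[k]^n$. Directly from the definitions, each of
the properties of being line-free, being $(a,b)$-insensitive and being an $r$-cell passes to traces.

Let $\rho_k(n)$ be the largest density of a line-free subset of $[k]^n$. Averaging over sections gives $\rho_k(n+1)\leq\rho_k(n)$,
so we may define
\[ \rho_k=\lim_{n\to\infty}\rho_k(n)=\inf_n\rho_k(n). \]
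Theorem \ref{t1} says precisely that $\rho_k=0$. Note that $\rho_1=0$, because $[1]^n$ is itself a line.

We will use the following elementary fact twice.

\begin{fact} \label{f2}
Let $\Sigma$ be a finite set with $|\Sigma|\geq 2$, let $b\in\Sigma$, and let $w$ be uniformly distributed in $\Sigma^n$.
Conditionally on the set of positions of $b$ in $w$, the other entries form a uniformly distributed element of
$(\Sigma\setminus\{b\})^t$, where $t$ is their number. For every fixed $t_0$ we have $\prob(t<t_0)\to 0$ as $n\to\infty$.
\end{fact}


\section{Preliminary tools}

Throughout this section $k\geq 2$. The first lemma spreads an extremal line-free set evenly over all words. It is
\cite[Observation 2.2]{HKT}, an extremal form of \cite[Lemma 4]{DKT}.

\begin{lem} \label{l3}
For every $n\geq 1$ and $\ee>0$ there is a random line-free set $A\subseteq[k]^n$ such that $\prob(x\in A)\geq\rho_k-\ee$ for
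every $x\in[k]^n$.
\end{lem}

\begin{proof}
Choose $N$ with $\rho_k(N)\leq\rho_k+\ee k^{-n}$, and a line-free set $B\subseteq[k]^n\times[k]^N$ of density at least $\rho_k$.
The $k^n$ numbers $\dens(B_x)$ have mean at least $\rho_k$, and none exceeds $\rho_k+\ee k^{-n}$. So each of them is at least
$\rho_k-\ee$. Take $A=B^y$ with $y$ uniformly distributed in $[k]^N$.
\end{proof}

The second lemma is the standard passage from lines to subspaces (see \cite{FK2} or \cite[Proposition 3]{DKT}), carried out inside
an insensitive set.

\begin{lem} \label{l4}
Assume that $\rho_{k-1}=0$. Given $m\geq 1$ and $\ee>0$, there are $M\geq 1$ and $c>0$ such that, for all $n\geq 1$, every
$(a,b)$-insensitive set $D\subseteq[k]^M\times[k]^n$ of density at least $\ee$ contains a product $V\times E$, where $V$ is an
$m$-dimensional subspace of $[k]^M$ and $E\subseteq[k]^n$ is an $(a,b)$-insensitive set of density at least $c$.
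\end{lem}

\begin{proof}
It is enough to treat $m=1$. Indeed, we can then apply this case again to $E$, with $c$ in place of $\ee$, and so on, $m$ times
in all. The successive values of $M$ add up, and $V$ is the product of the $m$ lines obtained.

Suppose that $S\subseteq[k]^M$ is $(a,b)$-insensitive and line-free. No variable word $\ell$ has $\ell(i)\in S$ for all $i\neq b$,
since $\ell(a)\in S$ implies $\ell(b)\in S$. Thus, once the positions of $b$ are fixed, $S$ becomes a line-free set over the other
$k-1$ letters. By Fact \ref{f2} and the assumption $\rho_{k-1}=0$, we can choose $M$ so large that every such $S$ has density less
than $\ee/2$.

Now let $D$ be as in the statement. For at least an $\ee/2$ fraction of the words $y\in[k]^n$, the $(a,b)$-insensitive set $D^y$ has
density at least $\ee/2$, and so contains a line. As $[k]^M$ has at most $(k+1)^M$ lines, there is a line $V$ for which
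$E=\{y:V\subseteq D^y\}$ has density at least $c=(\ee/2)(k+1)^{-M}$. The set $E$ equals $\bigcap_{x\in V}D_x$, so it is
$(a,b)$-insensitive.
\end{proof}


\section{Proof of Theorem \ref{t1}}

We show that $\rho_k=0$ by induction on $k$, starting from $\rho_1=0$. For the rest of the paper fix $k\geq 2$, assume that
$\rho_{k-1}=0$, and write $\rho=\rho_k$. The key estimate is that line-free sets are essentially no denser in a cell than they can
be in the whole cube.

\begin{prop} \label{p5}
Let $r\geq 0$ be an integer and let $\ee>0$. If $n$ is sufficiently large, then every line-free set $A\subseteq[k]^n$ and every
$r$-cell $C\subseteq[k]^n$ satisfy
\begin{equation} \label{e1}
\dens(A\cap C)\leq\rho\,\dens(C)+\ee.
\end{equation}
\end{prop}

Let us first see how this gives the theorem.

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\ee>0$ and let $n$ be large in terms of $k$ and $\ee$. Let $A\subseteq[k]^n$ be the random line-free set of Lemma \ref{l3}, and
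let $\ell$ be uniformly distributed in $([k]\cup\{v\})^n$, independently of $A$. For $j\in[k]$ define the events
\[ H_j=\{\ell(j)\in A\}, \qquad G_j=H_1\cap\dots\cap H_j, \qquad F_j=G_{j-1}\setminus H_j, \]
where $G_0$ is the sure event. By independence, $\prob(H_j)\geq\rho-\ee$. We claim that
\begin{equation} \label{e2}
\prob(H_j\cap F_i)\leq\rho\,\prob(F_i)+2\ee \qquad\text{whenever } 1\leq i<j\leq k.
\end{equation}

Condition on $A$ and on the positions of the letter $j$ in $\ell$. Delete these positions from $\ell$, then write $j$ in place of
each $v$, and call the resulting word $u$. By Fact \ref{f2}, $u$ is uniformly distributed in $[k]^t$, where $t$ is the number of
remaining positions. Under the conditioning $u$ determines $\ell$, so for $t\geq 1$ we may view our events as subsets of $[k]^t$.
\begin{enumerate}
\item[(a)] The word $\ell(j)$ is $u$ with the deleted entries put back. So $H_j$ is a trace of $A$, and is line-free.
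\item[(b)] For $s\neq j$, the word $\ell(s)$ is obtained by changing every $j$ in $u$ to $s$ and then putting the deleted entries
back. So $H_s$ and its complement are $(s,j)$-insensitive. In particular, $F_i$ is an $i$-cell.
\end{enumerate}
By Proposition \ref{p5}, there is $t_0\geq 1$, depending only on $k$ and $\ee$, such that
$\dens(H_j\cap F_i)\leq\rho\,\dens(F_i)+\ee$ whenever $t\geq t_0$. Since $n$ is large, $\prob(t<t_0)\leq\ee$. Taking expectations
gives \eqref{e2}.

The events $G_{j-1},F_1,\dots,F_{j-1}$ partition the probability space. Hence, by \eqref{e2},
\[ \rho-\ee\leq\prob(H_j)\leq\prob(G_j)+\rho\big(1-\prob(G_{j-1})\big)+2(j-1)\ee, \]
that is, $\prob(G_j)\geq\rho\,\prob(G_{j-1})-(2j-1)\ee$. Applying this for $j=1,\dots,k$ we obtain
\[ \prob(G_k)\geq\rho^k-k^2\ee. \]
But $A$ is line-free, so $G_k$ can occur only if $v$ is absent from $\ell$, and this has probability $(k/(k+1))^n\leq\ee$. Thus
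$\rho^k\leq(k^2+1)\ee$ for every $\ee>0$, and so $\rho=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p5}}

We use induction on $r$. For $r=0$ the statement is the definition of $\rho$. Assume it for $r$, fix $\ee>0$, and choose $m$ such
that \eqref{e1} holds for all line-free sets and $r$-cells in $[k]^m$. Below, $A$ always denotes a line-free set and $C$ an
$r$-cell. For $A,C\subseteq[k]^n$ and an arbitrary set $D\subseteq[k]^n$ put
\[ \Phi(A,C,D)=\dens(A\cap C\cap D)-\rho\,\dens(C\cap D)-2\ee\,\dens(D). \]
Let $h(n)$ be the maximum of $\Phi(A,C,D)$ over all $A,C\subseteq[k]^n$ and all insensitive $D\subseteq[k]^n$. Taking
$D=\varnothing$ shows that $h(n)\geq 0$. It suffices to prove that $h(n)\leq\ee$ for all large $n$, since this gives \eqref{e1},
with $3\ee$ in place of $\ee$, for every $(r+1)$-cell $C\cap D$.

The quantity $\Phi$ is additive in $D$ over disjoint unions, and we have two upper bounds for it. First, applying \eqref{e1} to the
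traces of $A$ and $C$ on each subspace, we get
\begin{equation} \label{e3}
\Phi(A,C,T)\leq-\ee\,\dens(T)
\end{equation}
whenever $T$ is a disjoint union of $m$-dimensional subspaces. Second, in any product $[k]^l\times[k]^n$ the number $\Phi(A,C,S)$ is
the mean of $\Phi(A_x,C_x,S_x)$ over $x\in[k]^l$. Therefore
\begin{equation} \label{e4}
\Phi(A,C,S)\leq h(n)
\end{equation}
whenever all the sections $S_x$ are insensitive. In particular, $h$ is nonincreasing.

Let $M$ and $c$ be given by Lemma \ref{l4} for $m$ and $\ee$. Suppose that $h(M+n)>\ee$, and let $A,C,D\subseteq[k]^M\times[k]^n$
attain this maximum, where $D$ is $(a,b)$-insensitive. Then $\dens(D)\geq\Phi(A,C,D)>\ee$, so $D$ contains a set $T=V\times E$ as
in Lemma \ref{l4}. The set $T$ has density at least $ck^{-M}$, and it is the disjoint union of the $m$-dimensional subspaces
$V\times\{y\}$ with $y\in E$. Each section $(D\setminus T)_x$ is either $D_x$ or $D_x\setminus E$, and so is $(a,b)$-insensitive.
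By \eqref{e3} and \eqref{e4},
\[ h(M+n)=\Phi(A,C,D\setminus T)+\Phi(A,C,T)\leq h(n)-\ee ck^{-M}. \]
Since $h\geq 0$, this cannot hold for every $n$. Hence $h(n)\leq\ee$ for some $n$, and then for all larger $n$. This proves
Proposition \ref{p5}, and with it Theorem \ref{t1}. \qed


\begin{thebibliography}{99}

\bibitem{AS} M. Ajtai and E. Szemer\'edi, \textit{Sets of lattice points that form no squares}, Studia Sci. Math. Hungar. 9 (1974),
9--11.

\bibitem{Au} T. Austin, \textit{Deducing the density Hales--Jewett theorem from an infinitary removal lemma}, J. Theoret. Probab. 24
(2011), 615--633.

\bibitem{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \textit{A simple proof of the density Hales--Jewett theorem}, Int. Math. Res.
Not. (2014), 3340--3352.

\bibitem{DT} P. Dodos and K. Tyros, \textit{A structure theorem for stochastic processes indexed by the discrete hypercube}, Forum
Math. Sigma 9 (2021), e8.

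\bibitem{FK1} H. Furstenberg and Y. Katznelson, \textit{An ergodic Szemer\'edi theorem for commuting transformations}, J. Anal. Math.
34 (1978), 275--291.

\bibitem{FK2} H. Furstenberg and Y. Katznelson, \textit{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991),
64--119.

\bibitem{GR} R. L. Graham and B. L. Rothschild, \textit{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971),
257--292.

\bibitem{HJ} A. W. Hales and R. I. Jewett, \textit{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem{HKT} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and S. Todor\v{c}evi\'c, \textit{A proof of the density Hales--Jewett theorem},
preprint, arXiv:2612.40705.

\bibitem{Pol} D. H. J. Polymath, \textit{A new proof of the density Hales--Jewett theorem}, Ann. of Math. 175 (2012), 1283--1327.

\bibitem{Sh1} S. Shelah, \textit{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988), 683--697.

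\bibitem{Sh2} S. Shelah, \textit{Hales--Jewett numbers revisited}, preprint, arXiv:2607.14732.

\bibitem{Sz} E. Szemer\'edi, \textit{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975),
199--245.

\end{thebibliography}

\end{document}
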